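\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\FA}{\mathrm{(FA)}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\par\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\begin{center}
\large\bfseries Ping-pong and the no-splitting property of random groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Dahmani, Guirardel and Przytycki that random groups have property $\FA$ at every density. One ping-pong lemma and one union bound cover all numbers of generators and all lengths, for reduced and cyclically reduced relators alike.
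\end{abstract}

\section{Introduction}

Gromov's density model makes precise the idea of a typical finitely presented group. We use it in the following form.

\begin{defin}[{\cite[Section 9.B]{Gro}, \cite[Definition 7]{O}}]
\label{model}
Fix $n\geq 2$ and $0<d<1$. Denote by $S$ a basis of the free group $F_n$, and by $R_L$ the set of reduced words of length $L$ in the \emph{letters} $S\cup S^{-1}$. Draw $\lfloor(2n-1)^{dL}\rfloor$ words from $R_L$, uniformly and independently, and call the resulting list $R$. Then $G=\langle S\,|\,R\rangle$ is a \emph{random group at density $d$}.

An event holds \emph{with overwhelming probability} (\emph{w.o.p.}) if its probability tends to $1$ as $L\to\infty$ through all positive integers.
\end{defin}

For $d>\frac12$ a random group has w.o.p.\ at most two elements. For $d<\frac12$ it is w.o.p.\ hyperbolic and torsion free, with aspherical presentation complex \cite{Gro,Oll04}, and one can ask what its boundary is. Champetier's work \cite{Ch} shows that for $d<\frac1{24}$ it is the Menger curve. Dahmani, Guirardel and Przytycki extended this to all $d<\frac12$ \cite[Theorem 1.4]{DGP}. They observed that, by results of Kapovich and Kleiner \cite{KaK}, it suffices to rule out splittings of $G$, and they did so by proving the following.

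\begin{theorem}[{\cite[Theorem 1.5]{DGP}}]
\label{main}
For all $n\geq 2$ and $0<d<1$, a random group at density $d$ has property $\FA$ with overwhelming probability.
\end{theorem}

Here \emph{property $\FA$} means that whenever the group acts on a simplicial tree, some point of the tree is fixed by the whole group \cite[Section I.6]{S}. The purpose of this article is to give a simpler proof of Theorem \ref{main}. The proof quotes no outside result.

\medskip
At high densities Theorem \ref{main} follows from Kazhdan's property (T). This property holds for $d>\frac13$ by \cite{Z,KoK}, and Oppenheim \cite{Opp} has recently established it for $d>\frac14$, with cyclically reduced relators. However, it fails for $d<\frac14$ \cite{A}.

The proof in \cite{DGP}, which develops an argument of Pride \cite{Pr}, works at all densities. It uses Serre's characterization of $\FA$ and normal forms in amalgams to build automata whose languages avoid $R$. This settles the case of large $n$. For general $n$ the relators are cut into blocks, which generate an auxiliary group mapping onto a finite index subgroup of $G$. Lengths not divisible by the block length need a further construction, and cyclically reduced relators need a second class of automata. The same framework underlies Orlef's theorem on left orders \cite{Orl} and Munro's fixed point theorems for cube complexes \cite{M}. Munro argues directly with the action, and also credits work of Jahncke, which we have not seen. Clement and Mackay \cite{CM} prove $\FA$ in the $\ell$--gonal model, where $n\to\infty$. They keep the normal forms, but replace the automata by products of large sets of positive letters.

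\medskip
Our strategy has two parts. First we show that every finite set $W$ of tree automorphisms has subsets $X,Y$, each containing at least one eighth of $W$, which either fix a common vertex or play ping-pong. The set $W$ need not be closed under inversion. We may therefore take for $W$ the reduced words of length $B$ that begin and end with a given generator, and these concatenate without cancellation. Relators of the form $ux_1y_1\ldots x_my_m$, with $x_i\in X$, $y_i\in Y$ and $u$ short, then exclude ping-pong and produce a global fixed point. The word $u$ also absorbs the remainder of $L$ modulo $2B$. In the second part a direct count shows that such relators occur for all $u,X,Y$, once $B>\frac5d$. No automata, normal forms, auxiliary groups or finite index subgroups are needed, and all lengths $L$ are treated together.

Several ingredients are borrowed. From \cite{DGP} we take the use of blocks, the union bound over a family independent of $L$, and the cancelling of the leftover parts of two relators against each other. Sublemma \ref{balance} is a geometric form of \cite[Sublemma 2.12]{DGP}. Restricting the end letters of blocks to prevent cancellation is a device of Kotowski and Kotowski \cite[Section 3.3]{KoK}. The criterion closest to our Proposition \ref{criterion} is the pair of conditions (L) and (SL) in \cite[Section 4]{CM}.

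\medskip
Section \ref{trees} contains the argument on trees, and Section \ref{blocks} the count, which completes the proof of Theorem \ref{main}. In Section \ref{cyclic} we note that the same proof applies to cyclically reduced relators.

\section{Relators forcing a fixed point}
\label{trees}

This section gives a deterministic criterion for property $\FA$ (Proposition \ref{criterion}). Fix distinct generators $a,b\in S$ and integers $B\geq 3$ and $L>2B$. Write
$$L=k+2Bm,\qquad\text{where } 1\leq k\leq 2B \text{ and } m\geq 1.$$

\begin{defin}
A \emph{block} is a reduced word of length $B$ whose first and last letters are both $a$. Let $W$ be the set of blocks. A subset $X\subset W$ is \emph{large} if $|X|\geq\frac18|W|$.

Let $U$ be the set of reduced words of length $k$ which neither begin nor end with $a^{-1}$. A \emph{pattern} is a set of words of the form
$$u(XY)^m=\{ux_1y_1\ldots x_my_m \ :\ x_i\in X,\ y_i\in Y\},$$
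where $u\in U$ and $X,Y\subset W$ are large.
\end{defin}

\begin{rem}
\label{reduced}
The pattern $u(XY)^m$ consists of $(|X||Y|)^m$ distinct words of length $L$, and all of them are cyclically reduced.
\end{rem}

\begin{prop}
\label{criterion}
If $R$ contains a word from every pattern, then $G=\langle S\,|\,R\rangle$ has property $\FA$.
\end{prop}

We derive the proposition from the following dichotomy. Its proof uses only that $W$ is a nonempty finite subset of $F_n$.

\begin{lemma}
\label{dichotomy}
Let $F_n$ act on a tree $T$ without inversions. Then there are a vertex $v$ and large sets $X,Y\subset W$ satisfying one of the following.
\begin{enumerate}
\item[(i)] Every element of $X\cup Y$ fixes $v$.
\item[(ii)] No element of $(XY)^j$, for any $j\geq 1$, fixes $v$.
\end{enumerate}
\end{lemma}

To see why two sets are needed, let $T$ be a line on which the elements of $W$ act as reflections in distinct vertices. No two of them fix the same vertex, and each has trivial square. But if $X$ is the left half of these reflections and $Y$ is the right half, then all products $xy$ translate in the same direction, so (ii) holds.

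\medskip
In general, we take for $v$ a vertex minimizing $\sum_{w\in W}\dist(v,wv)$. It exists because this sum is a non-negative integer. A \emph{branch} is a connected component of $T\setminus\{v\}$. The \emph{weight} of a subset $A\subset T$, with indicator function $\one_A$, is
$$\mu(A)=\sum_{w\in W}\big(\one_A(wv)+\one_A(w^{-1}v)\big).$$

\begin{sublemma}
\label{balance}
Every branch $A$ satisfies $\mu(A)\leq |W|$.
\end{sublemma}

\begin{proof}
Let $v'$ be the neighbour of $v$ in $A$. For every vertex $t$ we have $\dist(v',t)=\dist(v,t)+1-2\cdot\one_A(t)$. Applying this to $t=wv'$ and then to $t=w^{-1}v$, we get
\begin{align*}
\dist(v',wv')&=\dist(w^{-1}v,v')+1-2\cdot\one_A(wv')\\
&=\dist(v,wv)+2-2\cdot\one_A(wv')-2\cdot\one_A(w^{-1}v).
\end{align*}
If $wv\in A$, then its neighbour $wv'$ lies in $A$ too, for otherwise $wv'=v$ and $wv=v'$, which is an inversion. Thus $\one_A(wv')\geq\one_A(wv)$. Summing over $w\in W$ and using the minimality of $v$ gives $0\leq 2|W|-2\mu(A)$.
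\end{proof}

\begin{proof}[Proof of Lemma \ref{dichotomy}]
If the set of elements of $W$ fixing $v$ is large, we take it for both $X$ and $Y$, and (i) holds. Assume that it is not large. Then $\mu(T\setminus\{v\})>\frac74|W|$.

\step{1}{We can write $T\setminus\{v\}=T_1\sqcup T_2$, where $T_1$ and $T_2$ are unions of branches and $\mu(T_1),\mu(T_2)\geq\frac12|W|$.}

If some branch has weight at least $\frac12|W|$, let $T_1$ be this branch. Otherwise, form $T_1$ by adding branches of positive weight, one at a time, until the total first reaches $\frac12|W|$. Then $\mu(T_1)\leq|W|$, in the first case by Sublemma \ref{balance}. So the union $T_2$ of the other branches has weight greater than $\frac34|W|$.

\step{2}{For $i,j\in\{1,2\}$ let $W_{ij}=\{w\in W : wv\in T_i,\ w^{-1}v\in T_j\}$. Each $w\in W_{ij}$ maps $T\setminus T_j$ into $T_i$.}

The set $T\setminus T_j$ is connected, contains $v$ and avoids $w^{-1}v$. Its image under $w$ is connected, contains $wv$ and avoids $v$. Hence the image lies in the branch containing $wv$.

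\step{3}{There are large sets $X,Y$ satisfying \textup{(ii)}.}

If $W_{12}$ is large, put $X=Y=W_{12}$. The case where $W_{21}$ is large reduces to this one by exchanging $T_1$ and $T_2$. If neither is large, then
$$\tfrac12|W|\leq\mu(T_i)=2|W_{ii}|+|W_{12}|+|W_{21}|\qquad(i=1,2)$$
shows that $W_{11}$ and $W_{22}$ are both large, and we put $X=W_{11}$, $Y=W_{22}$.

In either case, Step 2 shows that every product $xy$ with $x\in X$, $y\in Y$ maps $T\setminus T_2=T_1\cup\{v\}$ into $T_1$. Therefore every nonempty product of such elements sends $v$ into $T_1$, and so moves $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $G$ act on a tree $T$. After subdividing the edges we may assume that there are no inversions. Apply Lemma \ref{dichotomy} to the induced action of $F_n$, obtaining $v,X,Y$. By hypothesis, for each $u\in U$ there is a word $z_u\in(XY)^m$ with $uz_u=1$ in $G$.

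Both $b^k$ and $b^{-k}$ belong to $U$, and the word $z_{b^k}z_{b^{-k}}\in(XY)^{2m}$ is trivial in $G$. This rules out (ii), so (i) holds. Hence every $z_u$ fixes $v$, and thus every $u\in U$ fixes $v$.

For each letter $s\neq a^{-1}$ we have $a^{k-1}s\in U$, so $sv=a^{1-k}v$. Also $a^k$ and $ba^{k-1}$ lie in $U$, so $a^{-1}v=a^{k-1}v=b^{-1}v$. Consequently all letters, including $a^{-1}$, send $v$ to the same vertex $v'$. Each letter $s$ then sends $v'=s^{-1}v$ back to $v$. Thus $G$ preserves $\{v,v'\}$ and fixes the midpoint of the segment $[v,v']$.
\end{proof}

\section{Increasing the length of the blocks}
\label{blocks}

We now show that when the blocks are long enough, a random set of relators meets every pattern. Put $q=2n-1\geq 3$.

\begin{lemma}
\label{count}
A uniformly chosen word of $R_L$ lies in a given pattern with probability at least $p=q^{-5L/B-2B-1}$.
\end{lemma}

\begin{proof}
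In a block, the $B-3$ letters following the initial $a$ can be chosen in $q$ ways each. At least $2n-2$ choices then remain for the penultimate letter. So $|W|\geq q^{B-3}$, and since $8\leq q^2$, a large set has at least $q^{B-5}$ elements. By Remark \ref{reduced}, a pattern contains at least $q^{2m(B-5)}=q^{L-k-10m}$ words of $R_L$. Since $|R_L|=2nq^{L-1}\leq q^{L+1}$, the probability is at least $q^{-10m-k-1}$. Finally, $10m\leq 5L/B$ and $k\leq 2B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $B>\frac5d$, and let $L>2B$. There are at most $(2n)^{2B}$ choices for $u$ and $4^{|W|}$ choices for $(X,Y)$. By Lemma \ref{count}, a list of $N$ independent relators misses a given pattern with probability at most $(1-p)^N\leq e^{-pN}$. By Proposition \ref{criterion},
\begin{equation}
\label{bound}
\mathbb{P}\big(G\text{ does not have }\FA\big)\leq(2n)^{2B}\,4^{|W|}\,e^{-pN}.
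\end{equation}
The first two factors do not depend on $L$. For $N=\lfloor q^{dL}\rfloor$ we have $pN\to\infty$ as $L\to\infty$, because $d>\frac5B$. So the right-hand side tends to $0$.
\end{proof}

\begin{rem}
Estimate \eqref{bound} holds for all $N$, $B\geq3$ and $L>2B$, so $B$ may grow with $L$. Take $B=\lceil\sqrt L\,\rceil$ and $N\geq q^{9\sqrt L}$. Then $pN\geq q^{2\sqrt L-3}$, while $|W|\leq q^{\sqrt L+1}$, and the bound still tends to $0$. Thus $(2n-1)^{9\sqrt L}$ random relators already give property $\FA$ with overwhelming probability.
\end{rem}

\section{The model with cyclically reduced relators}
\label{cyclic}

The other standard version of the density model needs no additional argument.

\begin{theorem}[{\cite[Theorem 4.1]{DGP}}]
Theorem \ref{main} remains true if the relators are drawn from the cyclically reduced words of length $L$.
\end{theorem}

\begin{proof}
By Remark \ref{reduced}, the set of cyclically reduced words of length $L$ contains every pattern. Replacing $R_L$ by this subset can only increase the probability in Lemma \ref{count}. Hence \eqref{bound} still holds, and we conclude as before.
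\end{proof}

\end{document}
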